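\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,mathtools,enumitem,hyperref}
\setlist[enumerate]{label={\upshape(\roman*)},itemsep=0.3em}
\numberwithin{equation}{section}
\newtheorem{thmX}{Theorem}
\renewcommand{\thethmX}{\Alph{thmX}}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{constr}[equation]{Construction}
\newtheorem{rem}[equation]{Remark}
\newcommand{\SH}{\mathbf{SH}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\GL}{\mathrm{GL}}
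\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\Ex}{\mathrm{Ex}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\cC}{\mathsf{C}}
\newcommand{\cE}{\mathsf{E}}
\newcommand{\cI}{\mathsf{I}}
\newcommand{\cP}{\mathsf{P}}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Maps}{Maps}
\DeclareMathOperator{\Shv}{Shv}

\title{A short proof of the six operations for scalloped stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Khan and Ravi that the genuine
stable motivic homotopy category of scalloped algebraic stacks carries the six
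operations. Duality for a projective bundle is reduced to the assertion that
its unit section has compact support. This property is transported from an
affine chart of a larger projective bundle along the Segre embedding, so that
no Pontryagin--Thom map has to be written down or computed with. We also prove
the localization theorem and the required form of Chow's lemma directly.
Purity is obtained for all smooth representable morphisms.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setlength{\parindent}{0em}
\parskip 0.6em

\section{Introduction}

\subsection{The six operations on stacks}

An algebraic stack is \emph{scalloped} if it is quasi-compact and
quasi-separated (qcqs), its diagonal is separated, and its stabilizers are
nice. Khan and Ravi attach to such a stack $X$ a genuine stable motivic
homotopy category $\SH(X)$. Our purpose is to give a simpler proof of their
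main result \cite[Thm.~A]{KR}, in the following form.

\begin{thmX}\label{thm:A}
The assignment $X\mapsto\SH(X)$ extends from qcqs algebraic spaces to a
Nisnevich sheaf on scalloped stacks. It carries adjoint pairs
$(\otimes,\underline{\mathrm{Hom}})$, $(f^*,f_*)$ for every morphism $f$, and
$(f_!,f^!)$ for every representable morphism $f$ of finite type, with the
following properties.
\begin{enumerate}
\item \emph{Base change and projection formulas.} The operations $\otimes$,
$f^*$, $f_!$ form a lax symmetric monoidal functor on correspondences. In
particular, $f_!$ is functorial in $f$, commutes with all $*$-inverse images,
and satisfies $f_!(\sF\otimes f^*\sC)\simeq f_!\sF\otimes\sC$.
\item \emph{Proper support.} For $f$ separated there is a natural
transformation $f_!\to f_*$, which is invertible if $f$ is proper.
\item \emph{Homotopy invariance.} If $p$ is the projection of a vector bundle,
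then $\id\to p_*p^*$ is invertible.
\item \emph{Purity.} If $f$ is smooth representable with tangent bundle
$\bT_f$, there is a canonical isomorphism $f^!\simeq\Th(\bT_f)\otimes f^*$.
\item \emph{Localization.} If $i$ is a closed immersion, then $i_*$ is fully
faithful. If the open complement $j$ is quasi-compact, there are exact
triangles $j_!j^*\to\id\to i_*i^*$ and $i_*i^!\to\id\to j_*j^*$.
\end{enumerate}
\end{thmX}

The categories are those of \cite{KR} (Remark~\ref{rem:compare}), and the
theorem holds for derived stacks too (Remark~\ref{rem:derived}). In \cite{KR},
purity is proven when $f$ is compactifiable or the stacks have affine
diagonal, or more generally under a local compactifiability condition. No such
condition is needed here.

\subsection{Outline}

The proof in \cite{KR} rests on three substantial results. We replace each of
them by a short argument.

\emph{Duality for projective bundles} is taken in \cite{KR} from Hoyois
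\cite[\S5, Thm.~6.9]{Ho}, who constructs a Pontryagin--Thom collapse map and
verifies a triangle identity for it. We only show that a suitable map exists.
Say that a section has \emph{compact support} if it lifts along the norm map
from twisted homology to cohomology. Duality follows formally once the unit
section has compact support. Compact support is preserved by all direct
images and is reflected by closed ones. It holds for the unit of $j_*\un$,
where $j$ is an affine chart of a projective bundle, by a computation on a line
bundle. The Segre embedding carries it from there to the unit of $\bP(V)$. See
Proposition~\ref{prop:proj}.

\emph{The localization theorem} is deduced in \cite{KR} from
\cite[Thm.~4.18]{Ho}. We prove it in Sect.~\ref{sec:H} by writing a smooth
affine stack as a retract of one which is \'etale over a vector bundle. Smooth
stacks and vector bundles are never lifted from a closed substack. We also
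stay on the smooth site, whereas the usual argument needs a larger one, as
explained in \cite[\S3]{KR}.

\emph{Chow's lemma for stacks} is quoted in \cite{KR} from work of Rydh and
combined with noetherian approximation. We derive the case we need from the
classical theorem for algebraic spaces, by saturating one ideal under $\GL_n$
(Theorem~\ref{thm:chow}). No approximation of the stacks is required.

In addition, all the exchange properties of proper direct images are proven
at once (Theorem~\ref{thm:pbc}).

We use no result of \cite{KR} and no theorem of motivic homotopy theory. Apart
from standard foundations, the geometric inputs are the local structure theorem
(Theorem~\ref{thm:local}), the theorem of Raynaud--Gruson recalled in
Subsect.~\ref{ssec:general}, and two general facts on stacks due to Rydh,
recalled in Sect.~\ref{sec:shriek}. As in \cite{KR}, the homotopy coherence of
$f_!$ comes from purely categorical results (Theorems~\ref{thm:glue}
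and~\ref{thm:extend}).

\subsection{Related work}

For schemes, the six operations are due to Voevodsky, Ayoub \cite{Ay} and
Cisinski--D\'eglise \cite{CD}. Ayoub's proof of duality for projective spaces
adapts to sums of line bundles, which is not enough over a stack; see the
introduction of \cite{Ho}. The proof of Annala--Hoyois--Iwasa \cite{AHI}, used
recently by Zhang \cite{Zh}, does without $\A^1$-invariance but concerns
schemes and reduces to $\bP^n$. Magen \cite{Ma1,Ma2,Ma3} has developed a
general framework for the construction of $\SH$, for the six operations and
for localization. For algebraic stacks, \cite{Ma2} takes duality for
projective bundles and Chow's lemma from \cite{Ho,KR}. Rydh \cite{Ry3} obtains
a general Chow lemma from functorial flatification.

Several ideas below are borrowed. The Segre embedding and the complement of
the incidence divisor underlie the collapse map of Voevodsky
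\cite[Thm.~2.11]{Vo} and Hoyois; our contribution is their use through
Lemmas~\ref{lem:indep}, \ref{lem:push} and~\ref{lem:chart}.
Lemma~\ref{lem:unit} is a version of a familiar criterion for adjunctions of
kernels (cf.\ \cite[Lect.~VI]{Sch}, \cite[\S4]{HM}, \cite{Za}). The plan of
Sect.~\ref{sec:H} is that of \cite{MV,Ho}, and the passage to the normal
bundle in Lemma~\ref{lem:retract} goes back to Elkik \cite{El}. The use of the
deformation space follows \cite{MV,Za}. Saturation under the group is the idea
behind Sumihiro's equivariant Chow lemma \cite{Su}. Analogues of
Theorem~\ref{thm:pbc} for monoidal transformations appear in \cite{CD,Ma2}.
The first step of Subsect.~\ref{ssec:constr} and the deduction of purity from
an exchange isomorphism follow \cite{KR}.

\subsection{Conventions}

All stacks are scalloped; in particular, open substacks are quasi-compact.
Smooth, \'etale, proper and finite type morphisms are understood to be
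representable. Closed immersions need not be of finite presentation. We bound
the size of stacks by an arbitrarily large strong limit cardinal, so that our
sites are small. For a vector bundle $V$, we write $\bP(V)$ for the bundle of
lines in $V$. We use freely that exchange transformations (mates) are
compatible with pasting of squares.

\section{Scalloped algebraic stacks}

\subsection{Fundamental and basic stacks}

A group scheme over an affine scheme is \emph{nice} if it is an extension of a
finite \'etale group of invertible order by a group of multiplicative type. It
is \emph{embeddable} if it is a closed subgroup of some $\GL_n$. Over a field,
products and closed subgroups of nice groups are nice. Hence scalloped stacks
are closed under fibre products, and a qcqs stack representable over a
scalloped one is scalloped.

\begin{defn}
A stack is \emph{fundamental} (resp.\ \emph{basic}) if it admits an affine
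(resp.\ representable) morphism to $BG$, for some nice embeddable group scheme
$G$ over an affine scheme.
\end{defn}

Basic stacks are closed under finite limits, and a stack representable over a
basic stack is basic. A fundamental stack $X$ has the following standard
properties (see \cite[\S2]{AHR} for the first two).
\begin{enumerate}[label=(F\arabic*)]
\item Its diagonal is affine and $\Gamma(X,-)$ is exact on quasi-coherent
sheaves. Thus finite locally free sheaves are projective objects.
\item It has the form $[\Spec(R)/\GL_n]$, and every quasi-coherent sheaf is a
quotient of a sum of finite locally free ones. Thus every affine $X$-stack of
finite type is closed in a vector bundle over $X$.
\item A representable morphism from $X$ to a stack $Y$ with affine diagonal is
affine.
\end{enumerate}
For (F3), let $T$ be an affine scheme over $Y$. The algebraic space
$X\times_YT$ is affine over $X$, so it is an affine scheme by (F1) and Serre's
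criterion.

\subsection{The Nisnevich topology}

A family of \'etale morphisms to $X$ is a \emph{Nisnevich cover} if every
residual gerbe of $X$ lifts to some member.

\begin{thm}\label{thm:local}
Let $X$ be a scalloped stack.
\begin{enumerate}
\item \textup{\cite[Thm.~1.9]{AHHR}} There is a Nisnevich cover $W\to X$ with
$W$ fundamental.
\item \textup{\cite[Prop.~2.9]{HK}, \cite[\S3]{HR}} Given a Nisnevich cover of
$X$, there are open substacks $\varnothing=X_0\subseteq\dots\subseteq X_m=X$
such that the disjoint union of the cover has a section over each reduced
stratum $X_k\smallsetminus X_{k-1}$.
\end{enumerate}
\end{thm}

By (ii), covers have finite subcovers and the topology is generated by
Nisnevich squares. The two parts together produce a scallop decomposition, and
a stack with such a decomposition clearly has nice stabilizers. So our
topology and our class of stacks are those of \cite{KR}. We call a cover as in
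(i) a \emph{fundamental cover}.

\begin{lem}\label{lem:devissage}
A fundamental cover of a basic stack is separated, hence quasi-affine. A
morphism of Nisnevich sheaves on the smooth (or \'etale) stacks over $X$ is
invertible if it is invertible on the fundamental ones.
\end{lem}

\begin{proof}
Let $W\to T$ be a fundamental cover. If $T$ is representable over $BG$, then
$W\to BG$ is affine by (F3). So $W\to T$ is separated, and it is quasi-affine
by Zariski's main theorem. Now consider the terms of the \v{C}ech nerve of
$W\to T$. They are fundamental if $T$ has affine diagonal, by (F3). They have
affine diagonal if $T$ is basic, and they are basic in any case. Apply descent
three times.
\end{proof}

\section{The unstable homotopy category}\label{sec:H}

\subsection{Statement}

Let $\Sm_X$ be the category of smooth stacks over $X$, with Yoneda embedding
$\h$. Let $\HH(X)$ be the $\infty$-category of $\A^1$-invariant Nisnevich
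sheaves of anima on $\Sm_X$. For $f:X\to Y$, base change of smooth stacks
induces a symmetric monoidal colimit-preserving functor $f^*:\HH(Y)\to\HH(X)$,
whose right adjoint is given by $f_*\sF(T)=\sF(T\times_YX)$. If $f$ is smooth,
the forgetful functor $\Sm_X\to\Sm_Y$ induces a left adjoint $f_\sharp$ of
$f^*$. It satisfies the base change and projection formulas, since these hold
on representables. The same applies to the pointed categories
$\HH(X)_\bullet$.

\begin{thm}[Localization]\label{thm:loc}
Let $i:Z\to X$ be a closed immersion with $X$ fundamental. Then
$i_*:\HH(Z)\to\HH(X)$ is fully faithful. Its essential image is the
subcategory $\HH_Z(X)$ of those $\sF$ such that $\sF(T)$ is contractible
whenever $T_Z=\varnothing$.
\end{thm}

\subsection{Two geometric lemmas}

Let $X$ and $Z$ be as in the theorem.

\begin{lem}\label{lem:retract}
Let $V$ be a vector bundle over $X$ and $Y\subseteq V$ a closed substack which
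is smooth over $X$. Then $Y$ is a retract, over $X$, of a stack $N$ which is
affine and \'etale over $V$.
\end{lem}

\begin{proof}
By (F1) we can write $V|_Y=\bT_{Y/X}\oplus\nu$. The morphism $\nu\to V$,
$(y,n)\mapsto y+n$, is \'etale along the zero section $Y$. By (F1) again, some
function on $\nu$ equals $1$ on $Y$ and vanishes on the closed locus where the
morphism is not \'etale. Let $N$ be its nonvanishing locus. The zero section
$Y\to N$ and the projection $N\to Y$ give the retraction.
\end{proof}

\begin{lem}\label{lem:lift}
Every affine \'etale $Z$-stack $Y_0$ is of the form $Y_Z$, with $Y$ \'etale
over $X$.
\end{lem}

\begin{proof}
By (F2), $Y_0$ is closed in $V_Z$ for a vector bundle $V=\Spec\Sym(\sE)$ over
$X$. Its ideal $\sI\subseteq\sO_{V_Z}$ is of finite type, and
$d:\sI/\sI^2\to\sE|_{Y_0}$ is invertible. Using (F1), lift $d^{-1}$ first to
$\sE|_{V_Z}\to\sI$ and then to $s:\sE|_V\to\sO_V$. Let $Y'$ be the zero locus
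of $s$. By Nakayama's lemma $Y_0$ is open in $Y'_Z$, and by the Jacobian
criterion $Y'\to X$ is \'etale along $Y_0$. Take for $Y$ an open neighbourhood
of $Y_0$ in $Y'$ which is \'etale over $X$ and misses
$Y'_Z\smallsetminus Y_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:loc}}

Call a family of \'etale morphisms in $\Sm_X$ a \emph{$Z$-cover} if it becomes
a Nisnevich cover over $Z$. A $Z$-cover of $T$, together with all open
substacks of $T$ missing $T_Z$, is a Nisnevich cover. Hence the topology of
$Z$-covers is generated by the Nisnevich covers and the empty covers of those
$T$ with $T_Z=\varnothing$. Its $\A^1$-invariant sheaves therefore form
$\HH_Z(X)$. Let $L_Z$ be the localization of presheaves onto $\HH_Z(X)$, and
call the morphisms it inverts \emph{$Z$-equivalences}. The functor
$i_*:\HH(Z)\to\HH_Z(X)$ has a left adjoint $i^*$. We show that the unit is
invertible and that $i_*$ is conservative.

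\emph{Step 1: $i_*:\HH(Z)\to\HH_Z(X)$ preserves colimits.}
On presheaves, $i_*$ preserves colimits. So it suffices to show that it takes
motivic equivalences to $Z$-equivalences, and to do so on generators. The map
$i_*\h(Y_0\times\A^1)\to i_*\h(Y_0)$ is an $\A^1$-homotopy equivalence, by
scaling the last coordinate. If $R\subseteq\h(Y_0)$ is a covering sieve, we
claim that the monomorphism $i_*R\to i_*\h(Y_0)$ is locally surjective for
$Z$-covers. Consider a section $T_Z\to Y_0$, where we may assume $T$
fundamental. The pullback of $R$ contains a fundamental cover of $T_Z$, or at
least the members of a finite decomposition of one into open and closed
substacks. These are affine over $T_Z$ by (F3), so they lift to a $Z$-cover of
$T$ by Lemma~\ref{lem:lift}.

\emph{Step 2: the unit is invertible.}
By Lemma~\ref{lem:devissage} and (F3), the objects $L_Z\h(Y)$ with $Y$ affine
over $X$ detect isomorphisms, so they generate $\HH_Z(X)$ under colimits. By
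Step~1 we must show that $\h(Y)\to i_*\h(Y_Z)$ is a $Z$-equivalence for such
$Y$. By (F2) and Lemma~\ref{lem:retract} we may replace $Y$ by a stack $N$
which is \'etale over a vector bundle $V$. Factor the map as
\[
\h(N)\xrightarrow{\ a\ }M:=\h(V)\times_{i_*\h(V_Z)}i_*\h(N_Z)
\xrightarrow{\ b\ }i_*\h(N_Z).
\]

A section of $M$ over $T$ is a morphism $T\to V$ with a section $\sigma$ of the
\'etale morphism $T\times_VN\to T$ over $T_Z$. The image of $\sigma$ is open in
$(T\times_VN)_Z$, so it equals $T'_Z$ for an open $T'\subseteq T\times_VN$.
Our section lifts to $\h(N)$ on the $Z$-cover $T'\to T$. Moreover, two lifts
over $T$ agree on an open substack containing $T_Z$, which is again a
$Z$-cover. Thus $a$ is a local isomorphism.

Let $K$ be the kernel of $\h(V)\to i_*\h(V_Z)$. The \v{C}ech nerve of $b$ has
terms $M\times K^n$. Scalar multiplication contracts $K$, so $L_Z$ makes this
nerve constant. Hence $M$ is $Z$-equivalent to its colimit, which is the image
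of $b$. Finally, $b$ is surjective on fundamental stacks by (F1), so its image
has the same sheafification as its target.

\emph{Step 3: $i_*$ is conservative.}
Suppose that a morphism in $\HH(Z)$ is invertible on $T_Z$ for all
$T\in\Sm_X$. Let $Y_0\in\Sm_Z$ be affine over $Z$. It is closed in $V_Z$ for a
vector bundle $V$ over $X$. By Lemma~\ref{lem:retract} it is a retract of an
affine \'etale $V_Z$-stack, and the latter has the form $T_Z$ by
Lemma~\ref{lem:lift} applied to $V_Z\subseteq V$. So the morphism is
invertible on $Y_0$, and Lemma~\ref{lem:devissage} concludes. \qed

\section{The stable homotopy category}\label{sec:SH}

\subsection{Statement}

\begin{constr}
For $X$ basic, let $\SH(X)$ be the presentably symmetric monoidal
$\infty$-category obtained from $\HH(X)_\bullet$ by universally
$\otimes$-inverting the Thom objects $\Th(V)=V/(V\smallsetminus0)$ of all
vector bundles on $X$ (see \cite[\S2.1]{Ro}; we use only the universal
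property). It is functorial in $X$, and it is stable because $\Th(\A^1)$ is a
suspension. For general $X$, set
\[
\SH(X)=\varprojlim_{B\to X}\SH(B),
\]
the limit being taken over all basic stacks over $X$. The objects $\Th(V|_B)$
define an invertible object $\Th(V)\in\SH(X)$ for every vector bundle $V$ on
$X$.
\end{constr}

We say that $\sF\in\SH(X)$ is \emph{supported on} a closed substack $Z$ if it
vanishes on every open substack missing $Z$.

\begin{thm}\label{thm:SH}
The presheaf $\SH$ is a Nisnevich sheaf and has the following properties.
\begin{enumerate}
\item For $f$ smooth, $f^*$ has a left adjoint $f_\sharp$ which satisfies the
projection formula and commutes with all inverse images. By adjunction, $f^*$
commutes with all direct images.
\item If $p$ is a torsor under a vector bundle, then $p^*$ is fully faithful.
\item For a closed immersion $i:Z\to X$, the functor $i_*$ is an equivalence
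onto the objects supported on $Z$. It preserves colimits, we have
$i_*i^*\simeq i_*\un\otimes(-)$, and $i_*\un$ commutes with base change.
\item If $p:Y\to X$ is smooth and $s$ is a section which is a closed
immersion, with normal bundle $N$, then there is a canonical isomorphism
$p_\sharp s_*\simeq\Th(N)\otimes(-)$. In particular, $p_\sharp s_*$ is an
equivalence.
\end{enumerate}
\end{thm}

\subsection{Proof of Theorem~\ref{thm:SH}}\label{ssec:constr}

\emph{Descent and (i) for basic stacks.}
For $X$ representable over a fixed $BG$, put
\[
\SH'(X)=\HH(X)_\bullet\otimes_{\HH(BG)_\bullet}\SH(BG).
\]
This inverts only the Thom objects that come from $BG$. The unstable
adjunctions $(f_\sharp,f^*)$ are $\HH(BG)_\bullet$-linear, so they pass to
$\SH'$ together with their base change and projection formulas. If $u_\bullet$
is the \v{C}ech nerve of a Nisnevich cover $u$, then
$\varinjlim u_{n\sharp}\un\simeq\un$. Hence
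$\varinjlim u_{n\sharp}u_n^*\simeq\id$, and $u^*$ is conservative. The
Beck--Chevalley descent criterion \cite[Cor.~4.7.5.3]{HA} gives descent along
$u$: its hypotheses are that $u^*$ is conservative and preserves geometric
realizations, and that the left adjoints satisfy base change. As $\SH'$ takes
finite disjoint unions to products, it is a Nisnevich sheaf.

If $X$ is affine over $BG$, then by (F1) and (F2) every vector bundle on $X$
is a summand of one pulled back from $BG$. Since
$\Th(V\oplus V')\simeq\Th(V)\otimes\Th(V')$, all Thom objects are then
invertible in $\SH'(X)$. By descent along a fundamental cover this holds for
every $X$. Thus $\SH'(X)=\SH(X)$, and so
\begin{equation}\label{eq:tensor}
\SH(X)\simeq\HH(X)_\bullet\otimes_{\HH(Y)_\bullet}\SH(Y)
\end{equation}
for every representable morphism $X\to Y$ of basic stacks. For a smooth
$f:X\to Y$, the base change map of $f_\sharp$ along an arbitrary morphism of
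basic stacks is a transformation of $\SH(Y)$-linear colimit-preserving
functors. By \eqref{eq:tensor} it can be tested on smooth $X$-stacks, where it
is invertible.

\emph{Descent and (i) in general.}
Let $X\to Y$ be representable. The functor $B\mapsto X\times_YB$, from basic
stacks over $Y$ to basic stacks over $X$, is a right adjoint and hence
cofinal. So $\SH(X)\simeq\varprojlim_{B\to Y}\SH(X\times_YB)$. Descent passes
to this limit. So do left adjoints that commute with the transition functors
\cite[Cor.~4.7.4.18]{HA}, and they are computed termwise. This gives (i).

\emph{Claim (ii).}
By (i) it suffices to see that $p_\sharp\un\to\un$ is invertible when the base
is fundamental. Then the torsor is trivial by (F1), and scaling contracts it.

\emph{Claim (iii).}
Let $\un_Z$ be the cofibre of $\varinjlim j_\sharp\un\to\un$ in $\SH(X)$, where
$j$ runs through the open substacks missing $Z$. It commutes with base change.
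The map $\sF\to\un_Z\otimes\sF$ is the reflection onto the subcategory
$\SH_Z(X)$ of objects supported on $Z$, and $i^*$ inverts it. It therefore
suffices to show that $i^*:\SH_Z(X)\to\SH(Z)$ is an equivalence; then
$i_*i^*\simeq\un_Z\otimes(-)$.

By Lemma~\ref{lem:devissage} we may assume $X$ fundamental.
Theorem~\ref{thm:loc} presents $\HH(Z)_\bullet$ as the quotient of
$\HH(X)_\bullet$ by the ideal generated by the objects $T_+$ with
$T_Z=\varnothing$. By \eqref{eq:tensor}, $\SH(Z)$ is the quotient of $\SH(X)$
by the ideal that these objects generate. Each such $T$ maps to an open
substack missing $Z$, so this ideal is generated by the images of the functors
$j_\sharp$. Its right orthogonal is $\SH_Z(X)$, as required.

\emph{Claim (iv).}
Put $\Theta(Y)=p_\sharp s_*\un$. By (i) and (iii) it commutes with base change,
and $p_\sharp s_*\simeq\Theta(Y)\otimes(-)$. Call an \'etale morphism
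$e:(Y',s')\to(Y,s)$ a \emph{neighbourhood} if $e^{-1}(s(X))=s'(X)$. In this
case $e_\sharp s'_*\un\simeq s_*s^*e_\sharp\un\simeq s_*\un$, so
$\Theta(Y')\simeq\Theta(Y)$.

Nisnevich-locally on $X$, the pairs $(Y,s)$ and $(N,0)$ have a common
neighbourhood. Indeed, assume $X$ fundamental and choose a fundamental cover
$W\to Y$. Then $W$ is affine over $X$. After base change to a fundamental cover
of $X$, the section $s$ lifts to a section $s'$ of $W$, with ideal $\sI$. Lift
the conormal sheaf $\sI/\sI^2$ to the direct image of $\sI$ on $X$, using (F1).
This gives a morphism $W\to N$ which is \'etale along $s'$. A section of an
\'etale morphism is an open immersion, so a small enough open substack of $W$
containing $s'(X)$ is a common neighbourhood.

Let $D(Y)\to X\times\A^1$ be the deformation to the normal bundle of $s$. It is
smooth with a closed section, and its fibres at $1$ and $0$ are $(Y,s)$ and
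$(N,0)$. The construction preserves neighbourhoods, and
$D(N)\simeq N\times\A^1$. Hence, locally on $X$, the object $\Theta(D(Y))$ lies
in the image of the fully faithful functor $\pr^*:\SH(X)\to\SH(X\times\A^1)$.
This is a local condition, as it says that the unit $\id\to\pr^*\pr_\sharp$ is
invertible on the object. So it holds globally, and the fibres $\Theta(Y)$ and
$\Theta(N)=\Th(N)$ are both identified with $\pr_\sharp\Theta(D(Y))$. \qed

\begin{rem}\label{rem:compare}
For a qcqs algebraic space, \eqref{eq:tensor} with $Y=\Spec(\bZ)$ shows that
$\SH(X)$ is Voevodsky's category. In \cite{KR}, $\SH$ is defined by inverting
all Thom objects on stacks quasi-affine over some $BG$, and in general as the
limit over such stacks \'etale over $X$. This limit is a Nisnevich sheaf on
the \'etale site of $X$, because covers can be refined by fundamental ones. It
agrees with our $\SH$ by Lemma~\ref{lem:devissage}.
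\end{rem}

\section{Proper base change}\label{sec:pbc}

\subsection{Statement}

Fix a stack $S$ and stacks $S_1$, $S_2$ over it. For $X$ of finite type over
$S$, put $\D_k(X)=\SH(S_k\times_SX)$. We also allow $\D_1$ to be replaced by a
power of itself, with all functors acting componentwise.

\begin{defn}
An \emph{operator} is a natural transformation $\phi:\D_1\to\D_2$ of presheaves
on finite type $S$-stacks, with exact components, such that the exchange map
$f_\sharp\phi\to\phi f_\sharp$ is invertible for every smooth $f$.
\end{defn}

By Theorem~\ref{thm:SH}(i), the following are operators: inverse image along a
morphism $S_2\to S_1$; tensor product with an object of $\SH(S_1)$;
$\sharp$-direct image along a smooth morphism $S_1\to S_2$; and direct sum of
a family.

\begin{thm}\label{thm:pbc}
Let $f:X\to Y$ be a proper morphism of finite type $S$-stacks. For every
operator $\phi$, the exchange map $\Ex_f:\phi f_*\to f_*\phi$ is invertible.
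\end{thm}

The four examples give proper base change, the projection formula,
smooth-proper base change, and the preservation of colimits by $f_*$.

\begin{lem}\label{lem:closed}
Theorem~\ref{thm:pbc} holds if $f$ is a closed immersion.
\end{lem}

\begin{proof}
Since $\phi$ commutes with inverse images, both $\phi f_*\sF$ and $f_*\phi\sF$
are supported on $S_2\times_SX$, and $f^*\Ex_f$ is invertible. Apply
Theorem~\ref{thm:SH}(iii).
\end{proof}

\subsection{Sections with compact support}

Let $g:Y\to S$ be smooth and separated, and set $\omega=\Th(\bT_g)^{-1}$.
Products in this subsection are taken over $S$.

\begin{constr}
Let $q:T\to S$ be smooth, $t:T\to Y$ an $S$-morphism, and $\sA\in\SH(T)$. The
graph $\gamma_t:T\to T\times Y$ is a closed immersion. Set
\[
[t,\sA]=\pr_{Y\sharp}\gamma_{t*}\sA\in\SH(Y).
\]
The exchange map $q_\sharp\pr_{T*}\to g_*\pr_{Y\sharp}$, evaluated on
$\gamma_{t*}\sA$, is a morphism
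\[
e(t,\sA):q_\sharp\sA\to g_*[t,\sA].
\]
By Theorem~\ref{thm:SH}(iv) we have $[\id_Y,\sA]\simeq\omega^{-1}\otimes\sA$.
The \emph{norm map} is the natural transformation
\[
\Nm_g=e(\id_Y,\omega\otimes\sF):g_\sharp(\omega\otimes\sF)\to g_*\sF.
\]
A \emph{section} of $\sF\in\SH(Y)$ is a homotopy class of maps
$\un\to g_*\sF$. It has \emph{compact support} if it lifts along $\Nm_g$.
\end{constr}

Morphisms in $\SH(Y)$ preserve sections with compact support, by naturality.
The next lemma says that the norm can be computed from any presentation
$\sF=[t,\sA]$. It takes the place of all compatibilities between purity
isomorphisms.

\begin{lem}\label{lem:indep}
There is an isomorphism $q_\sharp\sA\simeq g_\sharp(\omega\otimes[t,\sA])$
which identifies $e(t,\sA)$ with the norm map of $[t,\sA]$.
\end{lem}

\begin{proof}
Write $(t,\sA)\sim(t',\sA')$ if there are isomorphisms
$[t,\sA]\simeq[t',\sA']$ and $q_\sharp\sA\simeq q'_\sharp\sA'$ which identify
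$e(t,\sA)$ with $e(t',\sA')$. We must show that $(t,\sA)\sim(\id_Y,\sA')$ for
some $\sA'$. We use two rules.

(a) \emph{If $b:T'\to T$ is smooth, then $(tb,\sB)\sim(t,b_\sharp\sB)$.}
The graph $\gamma_{tb}$ is the base change of $\gamma_t$ along $b\times Y$. By
Lemma~\ref{lem:closed}, the exchange map
$\chi:(b\times Y)_\sharp\gamma_{tb*}\sB\to\gamma_{t*}b_\sharp\sB$ is
invertible. By pasting, $e(tb,\sB)$ is the composite
\[
q_\sharp b_\sharp\pr_{T'*}\gamma_{tb*}\sB
\to q_\sharp\pr_{T*}(b\times Y)_\sharp\gamma_{tb*}\sB
\to g_*\pr_{Y\sharp}(b\times Y)_\sharp\gamma_{tb*}\sB.
\]
The first arrow followed by $\chi$ is the exchange map for
$\pr_T\gamma_t=\id$, so it is invertible. The second is identified by $\chi$
with $e(t,b_\sharp\sB)$.

(b) \emph{If $t,t':T\to Y$ agree on a closed substack on which $\sB$ is
supported, then $(t,\sB)\sim(t',\sB)$.} Indeed, in this case
$\gamma_{t*}\sB\simeq\gamma_{t'*}\sB$.

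By Theorem~\ref{thm:SH}(iv), $\pr_{T\sharp}\gamma_{t*}$ is an equivalence. So
$\sA\simeq\pr_{T\sharp}\sB$ for some $\sB\in\SH(T\times Y)$ supported on the
graph of $t$. Since $t\circ\pr_T$ and $\pr_Y$ agree on the graph, we get
\[
(t,\sA)\sim(t\circ\pr_T,\sB)\sim(\pr_Y,\sB)\sim(\id_Y,\pr_{Y\sharp}\sB).
\qedhere
\]
\end{proof}

\begin{lem}\label{lem:push}
Let $u:X\to Y$ be a morphism of smooth separated $S$-stacks and
$\sF\in\SH(X)$. If a section of $\sF$ has compact support, then so does the
corresponding section of $u_*\sF$. The converse holds if $u$ is a closed
immersion.
\end{lem}

\begin{proof}
Write $\sF=[\id_X,\sA]$ and $f=gu$. We have $\gamma_u=(X\times u)\circ\Delta_X$.
By pasting, the norm map $e(\id_X,\sA)$ of $\sF$ factors as
\[
f_\sharp\sA\xrightarrow{e(u,\sA)}g_*[u,\sA]\xrightarrow{g_*\beta}g_*u_*\sF,
\]
where $\beta$ is the exchange map
$\pr_{Y\sharp}(X\times u)_*\to u_*\pr_{2\sharp}$ evaluated on
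$\Delta_{X*}\sA$. By Lemma~\ref{lem:indep}, the sections of $\sF$ with compact
support are thus exactly the images under $\beta$ of the sections of $[u,\sA]$
with compact support. If $u$ is a closed immersion, then $\beta$ is invertible
by Lemma~\ref{lem:closed}.
\end{proof}

Let $p_1,p_2:Y\times Y\to Y$ be the projections and $\Delta$ the diagonal. By
definition of the exchange map, the transpose of $e(\id_Y,\sA)$ is
\begin{equation}\label{eq:eps}
\varepsilon_\sA:g^*g_\sharp\sA\simeq p_{2\sharp}p_1^*\sA
\xrightarrow{\mathrm{unit}}p_{2\sharp}\Delta_*\Delta^*p_1^*\sA=[\id_Y,\sA].
\end{equation}

\begin{lem}\label{lem:unit}
If the unit section of $\un\in\SH(Y)$ has compact support, then $\Nm_g$ is
invertible.
\end{lem}

\begin{proof}
The unit in \eqref{eq:eps} is tensor product with $\un\to\Delta_*\un$. The
projection formula therefore gives two facts.
\begin{enumerate}[label=(\alph*)]
\item $\varepsilon_{\sA\otimes g^*\sC}$ is identified with
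$\varepsilon_\sA\otimes g^*\sC$.
\item The maps $g_\sharp(\varepsilon_\sA\otimes\sB)$ and
$g_\sharp(\sA\otimes\varepsilon_\sB)$, regarded as maps out of
$g_\sharp\sA\otimes g_\sharp\sB$, differ by an isomorphism of their targets.
Indeed, under the K\"unneth isomorphism both are obtained by applying
$(g\times g)_\sharp$ to
$\sA\boxtimes\sB\to(\sA\boxtimes\sB)\otimes\Delta_*\un$.
\end{enumerate}
Put $R=g_\sharp(\omega\otimes-)$ and let $\varepsilon:g^*R\to\id$ be the
transpose of the norm. By assumption there is a map $c:\un\to g_\sharp\omega$
with $\varepsilon_\omega\circ g^*c\simeq\id$. Define
$\eta:\id\to Rg^*$ by
$c\otimes\sC:\sC\to g_\sharp\omega\otimes\sC\simeq Rg^*\sC$.

The composite $g^*\to g^*Rg^*\to g^*$ is invertible by (a). With
$\sB=\omega\otimes\sF$, the composite $R\sF\to Rg^*R\sF\to R\sF$ is
$g_\sharp(\omega\otimes\varepsilon_\sB)\circ(c\otimes g_\sharp\sB)$. By (b) it
differs by an isomorphism from
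\[
g_\sharp(\varepsilon_\omega\otimes\sB)\circ(c\otimes g_\sharp\sB)
\simeq g_\sharp\big((\varepsilon_\omega\circ g^*c)\otimes\sB\big),
\]
so it is invertible too. Hence the maps
$\Maps(\sC,R\sF)\rightleftarrows\Maps(g^*\sC,\sF)$ defined by $\varepsilon$ and
$\eta$ have invertible composites in both orders. They are therefore
invertible, and the first is composition with $\Nm_g$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:pbc}, projective case}

\begin{lem}\label{lem:chart}
Let $A$ be a vector bundle over $S$ and $j:A\to Q=\bP(A\oplus\sO)$ its
projective completion. The unit section of $j_*\un\in\SH(Q)$ has compact
support.
\end{lem}

\begin{proof}
Let $g:Q\to S$ be the projection and $o:S\to Q$ the origin of $A$. The unit
section of $o_*\un$ has compact support, by Lemma~\ref{lem:push} applied to
$o$. The restriction map $r:j_*\un\to o_*\un$ preserves unit sections, and
$g_*r$ is invertible by homotopy invariance. So it suffices to show that
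$g_\sharp(\omega\otimes r)$ is invertible.

Let $k:\Lambda\to Q$ be the complement of $o$. Projection from $o$ is a line
bundle $\lambda:\Lambda\to\bP(A)$, whose zero section $z$ is the hyperplane at
infinity. Let $j'$ be the complement of $z$ in $\Lambda$. The fibre of $r$ is
$k_\sharp k^*j_*\un\simeq k_\sharp j'_*\un$, so it is enough to prove that
\[
\lambda_\sharp(k^*\omega\otimes j'_*\un)=0.
\]
We may check this on a fundamental cover of $\bP(A)$. The tangent bundle of
$\Lambda$ over $S$ is an extension of two bundles pulled back along $\lambda$,
and over the cover the extension splits by (F1). Then $k^*\omega$ is pulled
back along $\lambda$, and the projection formula reduces us to
$\lambda_\sharp j'_*\un=0$.

By localization, $\lambda_\sharp j'_*\un$ is the cofibre of the first arrow in
\[
\lambda_\sharp z_*z^!\lambda^*\un\to\lambda_\sharp\lambda^*\un\to\un,
\]
where $z^!$ is the right adjoint of $z_*$. The second arrow is invertible by
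homotopy invariance. The composite is invertible because it is the counit of
the equivalence $\lambda_\sharp z_*$.
\end{proof}

\begin{prop}\label{prop:proj}
Let $V=V'\oplus\sO$ be a vector bundle over $S$. The norm map of
$\bP(V)\to S$ is invertible.
\end{prop}

\begin{proof}
The projector onto the summand $\sO$ has trace $1$, so
$V\otimes V^\vee=A\oplus\sO$, where $A$ is the kernel of the trace. Thus
$Q=\bP(V\otimes V^\vee)$ is the projective completion of $A$, and the chart
$j:A\to Q$ is the locus where the trace does not vanish. Consider
\[
\bP(V)\xleftarrow{\ p\ }\bP(V)\times\bP(V^\vee)\xrightarrow{\ \sigma\ }Q,
\]
where $\sigma$ is the Segre embedding. Let $j'$ be the inclusion of
$U=\sigma^{-1}(A)$. A point of $U$ is a line $\ell\subseteq V$ with a
complementary hyperplane. Hence $pj':U\to\bP(V)$ is a torsor under the vector
bundle $\mathrm{Hom}(V/\ell,\ell)$. The unit section now has compact support
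in each of the following objects in turn:
\begin{itemize}
\item $j_*\un$, by Lemma~\ref{lem:chart};
\item $\sigma_*j'_*\un$, by means of the restriction map
$j_*\un\to\sigma_*j'_*\un$;
\item $j'_*\un$, by Lemma~\ref{lem:push} for the closed immersion $\sigma$;
\item $p_*j'_*\un$, by Lemma~\ref{lem:push} for $p$.
\end{itemize}
By homotopy invariance the unit $\un\to p_*j'_*\un$ is invertible. Apply
Lemma~\ref{lem:unit}.
\end{proof}

Now let $f:\bP(V'\oplus\sO)\to Y$ be a projective bundle over a finite type
$S$-stack, and let $\phi$ be an operator. It commutes with inverse images and
$\sharp$-direct images, and with $\Delta_*$ by Lemma~\ref{lem:closed}. These
commutation isomorphisms are mates, so they respect units and counits. Hence
$\phi[\id,\sA]\simeq[\id,\phi\sA]$, and $\phi$ takes the map $\varepsilon_\sA$
of \eqref{eq:eps} to $\varepsilon_{\phi\sA}$. By transposition, the composite
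\[
f_\sharp\phi\sA\simeq\phi f_\sharp\sA
\xrightarrow{\phi\,e(\id,\sA)}\phi f_*[\id,\sA]
\xrightarrow{\Ex_f}f_*\phi[\id,\sA]\simeq f_*[\id,\phi\sA]
\]
is $e(\id,\phi\sA)$. Both maps $e$ are invertible, by
Proposition~\ref{prop:proj} over the bases $S_k\times_SY$. Every object has
the form $[\id,\sA]$, so $\Ex_f$ is invertible.

Since $\bP(V')$ is closed in $\bP(V'\oplus\sO)$, pasting now proves
Theorem~\ref{thm:pbc} for all composites of closed immersions and projective
bundles.

\subsection{Proof of Theorem~\ref{thm:pbc}, general case}\label{ssec:general}

We recall the theorem of Raynaud--Gruson \cite[I, Cor.~5.7.12]{RG}. Let
$C\to B$ be a proper morphism of qcqs algebraic spaces which is an isomorphism
over a quasi-compact open $U\subseteq B$. Then there is an ideal
$\sI\subseteq\sO_B$ of finite type, trivial on $U$, such that $\Bl_\sI B\to B$
factors through $C$.

\begin{thm}[Chow's lemma]\label{thm:chow}
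Let $X\to Y$ be proper with $Y$ fundamental. Let $U\subseteq X$ be an open
substack which admits an immersion into a vector bundle over $Y$. Then there
are a closed substack $X'$ of a fibre product of two projective bundles over
$Y$ and a $Y$-morphism $\pi:X'\to X$ which is an isomorphism over $U$.
\end{thm}

\begin{proof}
Write $Y=[\Spec(R)/G]$ with $G=\GL_n$ over $\bZ$. We regard representable
$Y$-stacks as algebraic spaces over $R$ with $G$-action, and denote action
maps by $a$. Let $B$ be the schematic closure of $U$ in the projective
completion of the given vector bundle. The schematic closure of $U$ in
$B\times_RX$ is proper over $B$, and an isomorphism over $U$. By
Raynaud--Gruson there is an ideal $\sI\subseteq\sO_B$ of finite type, trivial
on $U$, such that $U\to X$ extends to $\Bl_\sI B$. This ideal need not be
$G$-stable.

The $\bZ$-module $\sO(G)$ is free. Expand local generators of
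$a^{-1}\sI\subseteq\sO(G)\otimes\sO_B$ in a basis, and let $\sJ\subseteq\sO_B$
be the finite type ideal generated by their coefficients. Its zero scheme
represents the functor of points of $B$ whose whole orbit lies in the zero
scheme of $\sI$. So $\sJ$ is $G$-stable, contains $\sI$, and is trivial on $U$.
Put $X'=\Bl_\sJ B$; it contains $U$ as a schematically dense open. By (F2),
$\sJ(m)$ is a quotient of a finite locally free sheaf pulled back from $Y$ for
$m\gg0$. Thus $X'$ is equivariantly closed in a product of two projective
bundles.

Let $\Omega\subseteq X'$ be the open locus where $\sI\sO_{X'}=\sJ\sO_{X'}$. We
claim that $a:G\times\Omega\to X'$ is surjective. Near a geometric point $x$
of $X'$, write $\sJ\sO_{X'}=(t)$ with $t$ a nonzerodivisor. The coefficients
of $a^{-1}(\sI\sO_{X'})$ generate $(t)$. Hence $a^{-1}(\sI\sO_{X'})=t\sK$ for
an ideal $\sK$ whose coefficients generate the unit ideal. Some element of
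$\sK$ is then nonzero on the reduced scheme $G\times\{x\}$, so it is a unit at
some point $(g,x)$. At that point
$a^{-1}(\sI\sO_{X'})=(t)=a^{-1}(\sJ\sO_{X'})$. As $a$ is flat, $gx\in\Omega$,
which proves the claim.

On $\Omega$ the ideal generated by $\sI$ is invertible, so we get a morphism
$h:\Omega\to\Bl_\sI B\to X$. The morphism $G\times\Omega\to X$,
$(g,w)\mapsto g\,h(w)$, agrees with $a$ over $U$. Now $X$ is separated over
$R$, and $U$ remains schematically dense after flat base change. So this
morphism descends along the smooth cover $G\times\Omega\to X'$ to a morphism
$\pi:X'\to X$ extending $U\to X$, which is equivariant for the same reason.
Finally, $U\to\pi^{-1}(U)$ is a section of a separated morphism and is
schematically dense. It is therefore an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pbc}]
By Theorem~\ref{thm:SH}(i), $\Ex_f$ is compatible with \'etale base change on
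$Y$, so we may assume $Y$ fundamental. Choose a fundamental cover $W\to X$. By
(F3) and (F2), $W$ is closed in a vector bundle over $Y$. By
Theorem~\ref{thm:local}(ii), $X$ therefore has a finite filtration by open
substacks whose reduced strata admit immersions into a vector bundle over $Y$.
We argue by induction on the length of such a filtration, the empty case being
trivial. By Lemma~\ref{lem:closed} and Theorem~\ref{thm:SH}(iii) we may assume
$X$ reduced.

Let $U$ be the first stratum, $i$ its reduced complement, and $\pi:X'\to X$ as
in Theorem~\ref{thm:chow}. Then $f\pi$ is a composite of closed immersions and
projective bundles, and so is $\pi$, by means of its graph. Thus $\Ex_{f\pi}$
and $\Ex_\pi$ are invertible. By pasting, $\Ex_f$ is invertible on the image of
$\pi_*$. In the same way, the induction hypothesis for $fi$ shows that it is
invertible on the image of $i_*$. For every $\sF$, the fibre of
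$\sF\to\pi_*\pi^*\sF$ vanishes over $U$, so it lies in the image of $i_*$.
Hence $\Ex_f$ is invertible on $\sF$.
\end{proof}

\section{The \texorpdfstring{$!$}{!}-operations}\label{sec:shriek}

\subsection{Categorical input}

Let $\cC$ be a $(2,1)$-category with finite limits. Call a class of morphisms
\emph{admissible} if it contains the isomorphisms and is stable under
composition, base change and passage to diagonals. For an admissible class
$\cE$, a \emph{formalism} on $(\cC,\cE)$ is a lax symmetric monoidal functor
from the $\infty$-category of correspondences with right leg in $\cE$ to
presentable $\infty$-categories and colimit-preserving functors. It provides
$\otimes$, $f^*$, and $f_!$ for $f\in\cE$, and all of these have right
adjoints.

\begin{thm}[{\cite{LZ}, \cite[Prop.~3.3.3]{HM}, \cite[Thm.~B]{CLL}}]
\label{thm:glue}
Let $\cI,\cP\subseteq\cE$ be admissible classes such that every morphism in
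$\cE$ has the form $pj$, with $j\in\cI$ and $p\in\cP$. Let $\D$ be a presheaf
of presentably symmetric monoidal $\infty$-categories on $\cC$. Assume that:
\begin{enumerate}
\item for $j\in\cI$, the functor $j^*$ has a left adjoint $j_\sharp$ which
satisfies the base change and projection formulas;
\item for $p\in\cP$, the functor $p_*$ preserves colimits and satisfies the
base change and projection formulas;
\item the exchange map $j_\sharp p'_*\to p_*j'_\sharp$ of a cartesian square
is invertible whenever $j\in\cI$ and $p\in\cP$.
\end{enumerate}
Then $\D$ extends to a formalism on $(\cC,\cE)$. On $\cI$ (resp.\ $\cP$), the
functor $f\mapsto f_!$ and its base change isomorphisms are obtained from
$f\mapsto f^*$ by passing to left (resp.\ right) adjoints.
\end{thm}

Suppose that $\cC$ has a topology. A covering morphism $u$ for which $u^!$ is
defined is a \emph{$!$-cover} if $\D$, with its $!$-inverse images, satisfies
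\v{C}ech descent along every base change of $u$.

\begin{thm}[{\cite[Thm.~3.4.11]{HM}}]\label{thm:extend}
Let $\cC$ be a subcanonical site and $\D$ a formalism on $(\cC,\cE)$ which is
a sheaf for $*$-inverse image. Then $\D$ extends to a formalism on
$(\Shv(\cC),\cE')$, with $\D(X)=\varprojlim_{B\to X,\,B\in\cC}\D(B)$, for an
admissible class $\cE'\supseteq\cE$. A morphism $f:X\to Y$ belongs to $\cE'$
in each of the following cases:
\begin{enumerate}
\item its base change to every object of $\cC$ belongs to $\cE'$;
\item its base change along some $!$-cover of $Y$ belongs to $\cE'$;
\item its composite with some $!$-cover of $X$ belongs to $\cE'$.
\end{enumerate}
\end{thm}

\subsection{Construction}

Let $\cC$ be the Nisnevich site of basic stacks. Let $\cE$ consist of the
quasi-projective morphisms, that is, the morphisms of finite type with a
relatively ample line bundle. Let $\cP$ consist of the proper ones among them.
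Let $\cI$ consist of the separated \'etale morphisms; these are quasi-affine,
so they lie in $\cE$. All three classes are admissible.

On a qcqs stack, every quasi-coherent sheaf is the union of its subsheaves of
finite type \cite{Ry2}. So if $\mathcal L$ is relatively ample for $f:X\to Y$
in $\cE$, some finite type subsheaf $\sE\subseteq f_*\mathcal L^{\otimes n}$
defines an immersion $X\to\operatorname{Proj}\Sym(\sE)$. Passing to the
closure gives a factorization $f=pj$. The remaining hypotheses of
Theorem~\ref{thm:glue} hold for $\SH$ by Theorems~\ref{thm:SH}(i)
and~\ref{thm:pbc}. We apply Theorem~\ref{thm:extend} to the resulting
formalism.

Every Nisnevich cover $u\in\cI$ is a $!$-cover. Indeed, its \v{C}ech nerve is a
diagram in $\cI$, on which $!$-inverse image is $*$-inverse image. The same
holds after base change to a sheaf, since the adjunctions $(j_\sharp,j^*)$
pass to the limit over the basic stacks mapping to it. By
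Lemma~\ref{lem:devissage}, fundamental covers of basic stacks are thus
$!$-covers.

Scalloped stacks define sheaves on $\cC$, compatibly with finite limits. We
claim that every $f:X\to Y$ of finite type lies in $\cE'$. By cases (i), (ii)
and (iii) of Theorem~\ref{thm:extend}, we may assume in turn that $Y$ is
basic, that $Y$ is fundamental, and that $X$ is fundamental. Then $f$ is affine
by (F3), so it lies in $\cE$. By restriction we obtain a formalism on
scalloped stacks and morphisms of finite type, whose underlying presheaf is
$\SH$.

For a closed immersion $i$, base change shows that $i^*i_!\simeq\id$ and that
$i_!\sF$ is supported on the image of $i$. By Theorem~\ref{thm:SH}(iii) we get
a canonical isomorphism $i_!\simeq i_*$.

\begin{lem}\label{lem:exchange}
Let $f:X\to Y$ be of finite type and $q:Y'\to Y$ smooth, with base changes
$f'$ and $q'$. The mate $q_\sharp f'_!\to f_!q'_\sharp$ of the base change
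isomorphism is invertible. In other words, $f_!$ is an operator.
\end{lem}

\begin{proof}
The map commutes with inverse images in $Y$, so we may assume $Y$ fundamental.
For $f\in\cI$ it is the composition isomorphism of $\sharp$-direct images. For
$f\in\cP$ it is the map $\Ex_f$ for the operator $q_\sharp$, because the two
ways of forming this mate agree (cf.\ \cite[\S1.2]{Ay}). By
Theorem~\ref{thm:pbc} and pasting, the lemma holds for $f\in\cE$.

In general, choose a fundamental cover $u:W\to X$, with base change $u'$. Then
$u\in\cI$ and $fu\in\cE$. By pasting, our map is invertible on the image of
$u'_!=u'_\sharp$. This image generates under colimits, as $u'^*$ is
conservative.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}

We have constructed the operations and proven (i). Property (iii) is
Theorem~\ref{thm:SH}(ii). For $f:X\to Y$ of finite type, let $p_1$ and $p_2$ be
the projections of $X\times_YX$, and let $\Delta$ be the diagonal.

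\emph{Proper support.}
If $f$ is separated, then $\Delta_!\simeq\Delta_*$. The exchange map of the
operator $f_!$ gives
\[
f_!\simeq f_!p_{1*}\Delta_*\xrightarrow{\Ex_f}f_*p_{2!}\Delta_*
\simeq f_*p_{2!}\Delta_!\simeq f_*.
\]
If $f$ is proper, this is invertible by Theorem~\ref{thm:pbc}.

\emph{Purity.}
Let $f$ be smooth. By \cite[Thm.~1.2]{Ry1}, a representable unramified
morphism of finite presentation factors canonically as a closed immersion
followed by a representable \'etale morphism of finite presentation. Write
$\Delta=e\circ s$ in this way. Lemma~\ref{lem:exchange} with $q=f$ gives
\[
f_\sharp\simeq f_\sharp p_{1!}\Delta_!\simeq f_!p_{2\sharp}\Delta_!.
\]
If $f$ is an open immersion, then $\Delta$ is invertible and we get
$f_\sharp\simeq f_!$. If $f$ is \'etale, then $\Delta$ is an open immersion, so
$p_{2\sharp}\Delta_!\simeq\id$ and again $f_\sharp\simeq f_!$. In general we
apply this to $e$, and Theorem~\ref{thm:SH}(iv) gives
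\[
p_{2\sharp}\Delta_!\simeq(p_2e)_\sharp s_*\simeq\Th(\bT_f)\otimes(-),
\]
since the normal bundle of $s$ is $\bT_f$. Thus
$f_\sharp\simeq f_!(\Th(\bT_f)\otimes-)$. Passing to right adjoints yields
$f^!\simeq\Th(\bT_f)\otimes f^*$.

\emph{Localization.}
Theorem~\ref{thm:SH}(iii) and its proof give the full faithfulness of $i_*$
and the triangle $j_\sharp j^*\to\id\to i_*i^*$. We have just seen that
$j_\sharp\simeq j_!$. The second triangle is the right adjoint of the first.
\qed

\begin{rem}[Derived stacks]\label{rem:derived}
Classical truncation preserves fibre products, all the classes of morphisms
considered above, and tangent bundles of smooth morphisms. Hence
$X\mapsto\SH(X_\cl)$ satisfies Theorem~\ref{thm:A} on scalloped derived
stacks, with base change for all squares that are cartesian on truncations.

This is also the category that \cite{KR} builds from the smooth site of $X$
itself. By descent it suffices to see this for $X$ affine over $BG$. There the
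proof of Theorem~\ref{thm:loc} applies with $Z=X_\cl$. Property (F1) now says
that finite locally free sheaves are projective among connective complexes.
For $T\in\Sm_X$, the \'etale sites of $T$ and $T_Z=T_\cl$ agree; this replaces
Lemma~\ref{lem:lift} and shows that the map $a$ in Step~2 is invertible. The
rest of the argument is unchanged, with $K$ the homotopy fibre. We obtain
$\HH(X)\simeq\HH(X_\cl)$. As in Subsect.~\ref{ssec:constr}, both stable
categories arise by inverting the Thom objects that come from $BG$, so they
agree.
\end{rem}

\end{document}
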